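\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{tcolorbox}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\bv}{\overline{\mathbf{v}}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vj}{\mathbf{j}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Vn}{W^{1,2}_{\bn}}
\newcommand{\Vd}{W^{1,2}_{\bn,\Div}}
\newcommand{\Hd}{L^{2}_{\bn,\Div}}
\newcommand{\io}{\int_{\Omega}}
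\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title{\Large On weak solutions for heat-conducting viscoelastic fluids with
stress-diffusion and spherical elastic response:\\ an existence proof with a single limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bul\'{\i}\v{c}ek, M\'alek, Pr\r{u}\v{s}a and S\"uli constructed large-data global weak
solutions for incompressible heat-conducting viscoelastic rate-type fluids with
stress-diffusion and a spherical elastic strain, under a stick-slip boundary condition.
Their approximation depends on five parameters. We prove their theorem, under the same
hypotheses, with \emph{one parameter and one passage to the limit}. The thermal unknown is
the internal energy minus its value at zero temperature. Delaying the coefficients in time
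then splits the system into three successive parabolic problems, each linear up to a
Lipschitz term. The free energy is not modified, and a single test function gives all bounds
on the temperature. We also correct two points in the original statement of the total energy
balance: one is a misprint, and for the other we give a counterexample.
\end{abstract}

\noindent\textbf{Keywords:} viscoelastic rate-type fluid, stress-diffusion, thermal energy,
time delay, weak solution

\section{Introduction}

We give a short proof of the existence of large-data global weak solutions to the system
\begin{subequations}\label{sys}
\begin{align}
\Div\vv=0,\qquad
\partial_t\vv+\Div(\vv\otimes\vv-2\nu\D\vv)+\nabla p&=\vf,\label{sys:v}\\
\partial_t b+\Div(b\vv-\alpha\nabla b)&=-h,\label{sys:b}\\
\partial_t e+\Div(e\vv-\kappa\nabla\theta-\alpha\,\partial_b\tilde e\,\nabla b)
&=2\nu|\D\vv|^2,\qquad e=\tilde e(\theta,b).\label{sys:e}
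\end{align}
\end{subequations}
It models an incompressible viscoelastic fluid with velocity $\vv$, pressure $p$, temperature
$\theta$, internal energy $e$ and elastic strain $b\mathbb I$. The coefficients
$\nu,\kappa,\alpha,h$ are continuous functions of $(\theta,b)$. The model and the existence
theorem are due to Bul\'{\i}\v{c}ek, M\'alek, Pr\r{u}\v{s}a and S\"uli~\cite{BMPS}; the
thermodynamic background is in~\cite{MPSS}.

The main obstacle is visible in the scalar Oldroyd-B example $h=b-1$,
$\tilde e=\theta+\mu(b-1-\ln b)$. The energy flux contains a multiple of $\nabla b$ that does
not vanish at $\theta=0$, and a lower bound for $e$ does not make $\theta$ positive.
In~\cite{BMPS} the free energy is therefore altered near $\theta=0$. This is combined with
two Galerkin levels, an artificial diffusion, a regularised friction law and a truncated
convective term, and these approximations are removed in four successive stages. We know of
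no other proof. The later results for tensorial strains concern different systems.
In~\cite{BBM} the internal energy is proportional to $\theta$, and in~\cite{BW,BLW} there is
no stress-diffusion, so the flux in question is absent from all three.

Our proof rests on three choices.
\begin{enumerate}
\item We solve for the \emph{thermal energy} $w=\tilde e(\theta,b)-\tilde e(0_+,b)$. Its
equation has a nonnegative source, and its cross flux vanishes at $w=0$. The temperature is a
Lipschitz function of $(w,b)$, so its compactness is immediate.
\item The coefficients, the transporting velocity and the direction of the friction force are
computed from \emph{averages over the previous time step}. The three equations can then be
solved one after another, with no discretisation in space.
\item The approximations satisfy the \emph{three balance laws}, for internal energy, total
energy and entropy, up to errors that tend to zero strongly. No intermediate limit is needed
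to derive these laws.
\end{enumerate}

Several of the tools are borrowed. The thermal part of the internal energy is used as the
unknown, together with a staggered scheme, in the thermoviscoelasticity of solids; see Mielke
and Roub\'{\i}\v{c}ek~\cite{MR}. Retarding the transporting velocity is the device of
Caffarelli, Kohn and Nirenberg~\cite{CKN}. The gradient estimate for integrable heat sources
follows Boccardo and Gallou\"et~\cite{BG}. The formulation through the total energy comes
from~\cite{FM,BFM}, and the construction of the pressure under slip conditions
from~\cite{BMR}. The notion of solution and the formal entropy identity are those
of~\cite{BMPS}, but no lemma or estimate of that paper is used. Our contribution is the scheme
that combines these tools and the resulting proof.

Section~\ref{s2} describes the model and the thermal energy. The theorem is stated in
Section~\ref{s3}, where the two corrections are explained. Section~\ref{s4} introduces the
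approximation, Section~\ref{s5} contains the proof, and Section~\ref{s6} the counterexample.

\section{Governing equations and thermodynamic structure}\label{s2}

\subsection{Governing equations}

The density equals one and $\D\vv$ is the symmetric part of $\nabla\vv$. The free energy, the
entropy and the internal energy are given by
\begin{equation}\label{psi}
\psi(\theta,b)=\psi_0(\theta)+\psi_1(\theta)\psi_2(b),\qquad
\tilde\eta=-\partial_\theta\psi,\qquad \tilde e=\psi+\theta\tilde\eta .
\end{equation}
The fluxes of energy and entropy and the entropy production are
\begin{equation}\label{fluxes}
\begin{gathered}
\vj_e=-\kappa\nabla\theta-\alpha\,\partial_b\tilde e\,\nabla b,\qquad
\vj_\eta=-\kappa\frac{\nabla\theta}{\theta}+\alpha\,\partial_\theta\partial_b\psi\,\nabla b,\\
\zeta=\frac{\kappa|\nabla\theta|^2}{\theta^2}
+\frac{2\nu|\D\vv|^2+\alpha\,\partial_b^2\psi\,|\nabla b|^2+h\,\partial_b\psi}{\theta}.
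\end{gathered}
\end{equation}
For a classical solution of \eqref{sys}, the functions $E=\frac12|\vv|^2+e$ and
$\eta=\tilde\eta(\theta,b)$ obey
\begin{equation}\label{strong}
\partial_tE+\Div\big((E+p)\vv-2\nu(\D\vv)\vv+\vj_e\big)=\vf\cdot\vv,\qquad
\partial_t\eta+\Div(\eta\vv+\vj_\eta)=\zeta .
\end{equation}

\subsection{Initial and boundary conditions}

Let $\Omega\subset\R^3$ be a bounded $\mathcal C^{1,1}$ domain with outer normal $\bn$, and
put $Q=(0,T)\times\Omega$, $\Sigma=(0,T)\times\partial\Omega$. On $\Sigma$ we impose
\begin{equation}\label{bc}
\vv\cdot\bn=\nabla b\cdot\bn=\nabla\theta\cdot\bn=0,\qquad
\gamma_*\vv_\tau=\frac{(|\vs|-s_*)_+}{|\vs|}\,\vs .
\end{equation}
Here $\gamma_*,s_*>0$, the index $\tau$ marks the tangential part, and
$\vs=-(2\nu(\D\vv)\bn)_\tau$. Note that $\vv_\tau=\vv$ on $\Sigma$. The initial values are
$(\vv_0,\theta_0,b_0)$, and $b_0$ takes values in $K=[b_{\min},b_{\max}]$, where
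$0<b_{\min}\le1\le b_{\max}<\infty$.

\subsection{Assumptions on the material functions}

We keep the hypotheses of~\cite{BMPS}. Below, $C_1,C_2$ are positive constants.

\begin{tcolorbox}[colback=black!10,boxrule=0pt,arc=0pt]
\begin{itemize}
\item[\textbf{(A1)}] $\psi_0,\psi_1,\psi_2\in\mathcal C^2((0,\infty))$, with $\psi_0''<0$,
$\psi_1''\le0\le\psi_1'$ and $\psi_2''\ge0$.
\item[\textbf{(A2)}] $\psi_1\in\mathcal C^2([0,\infty))$, $\psi_1(0)\ge0$,
$\psi_2(1)=\psi_2'(1)=0$, and $s^2\psi_1''(s)$ is bounded.
\item[\textbf{(A3)}] $\psi_0'(s)\to\infty$, $s\psi_0'(s)\to0$ and $\psi_0(s)\to0$ as $s\to0_+$.
\item[\textbf{(A4)}] $C_1\le-s\psi_0''(s)\le C_2$ for $s>0$, and
$\int_0^\infty-s\psi_1''(s)\,\mathrm ds\le C_2$.
\item[\textbf{(A5)}] $\nu,\kappa,\alpha,h$ are continuous on $[0,\infty)\times(0,\infty)$, and
on $[0,\infty)\times K$
\[
C_1\le\nu,\kappa,\alpha\le C_2,\qquad |h|\le C_2,\qquad
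(b-1)h(\theta,b)\ge0,\qquad h(\theta,1)=0 .
\]
\end{itemize}
\end{tcolorbox}

\noindent In~\cite{BMPS}, \textbf{(A5)} is imposed on an interval with $1$ in its interior,
and then $h(\theta,1)=0$ follows from the sign condition. By \textbf{(A1)} and \textbf{(A2)},
we have $\psi_1\ge0$, $\psi_2\ge0$ and $(b-1)\psi_2'(b)\ge0$.

Set $\mu=\psi_1(0)\ge0$, and define the thermal parts of the free and internal energies by
\begin{equation}\label{thermal}
\phi=\psi-\mu\psi_2(b),\qquad
\tilde w=\tilde e-\mu\psi_2(b)=\phi-\theta\,\partial_\theta\phi .
\end{equation}
Throughout, $C$ is a positive constant that depends only on the data.

\begin{Lemma}\label{L:w}
Let $c=\partial_\theta\tilde w$. On $(0,\infty)\times K$,
\begin{gather}
C_1\le c\le C,\qquad C_1\theta\le\tilde w\le C\theta,\qquad
|\partial_b\tilde w|\le C\min\{\theta,1\},\qquad
|\partial_\theta\partial_b\psi|\le C,\label{w1}\\
\partial_\theta\tilde\eta=c/\theta,\qquad
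C_1|\ln\theta|-C\le|\tilde\eta|\le C(1+|\ln\theta|).\label{w2}
\end{gather}
The equation $w=\tilde w(\theta,b)$ defines a Lipschitz $\mathcal C^1$ function
$\theta=\tilde\theta(w,b)>0$ on $(0,\infty)\times K$. The function
$S(w,b)=\tilde\eta(\tilde\theta(w,b),b)$ satisfies
\begin{equation}\label{gibbs}
\partial_wS=\frac1\theta,\qquad \partial_bS=-\lambda,\qquad\text{where}\quad
\lambda=\frac{\partial_b\phi}{\theta},\quad
\partial_\theta\lambda=-\frac{\partial_b\tilde w}{\theta^2},\quad
\partial_b\lambda=\frac{\partial_b^2\phi}{\theta},
\end{equation}
and its gradient is Lipschitz on $[\varepsilon,\infty)\times K$ for each $\varepsilon>0$.
\end{Lemma}

\begin{proof}
By \textbf{(A2)}, $s\psi_1''(s)$ is bounded, both near $0$ and near $\infty$. We have
\[
c=-\theta\psi_0''(\theta)-\theta\psi_1''(\theta)\psi_2(b),\qquad
\partial_b\tilde w=\psi_2'(b)\int_0^\theta-s\psi_1''(s)\,\mathrm ds,\qquad
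0\le\psi_1'\le\psi_1'(0),
\]
and $\tilde w(0_+,b)=0$ by \textbf{(A3)}. With \textbf{(A4)} this gives \eqref{w1}.
Integrating $\partial_\theta\tilde\eta=-\partial_\theta^2\psi=c/\theta$ from $1$ to $\theta$
gives \eqref{w2}. The inverse $\tilde\theta$ exists by \eqref{w1}, and its partial derivatives
$1/c$ and $-\partial_b\tilde w/c$ are bounded. From $\tilde w=\phi+\theta\tilde\eta$ we get
$\mathrm d\tilde w=\theta\,\mathrm d\tilde\eta+\partial_b\phi\,\mathrm db$, whence
\eqref{gibbs}. Finally $|\partial_b^2\phi|\le C\theta$, so $1/\theta$ and $\lambda$ have
bounded derivatives where $\theta\ge\varepsilon/C$.
\end{proof}

\section{Function spaces and the main result}\label{s3}

\subsection{Notation}

The norms of $L^q(\Omega)$ and $W^{1,q}(\Omega)$ are $\|\cdot\|_q$ and $\|\cdot\|_{1,q}$, and
$L^q_0(\Omega)$ consists of the functions with zero mean. The space $\Vn$ contains the fields
in $W^{1,2}(\Omega)^3$ with zero normal trace, $\Vd$ is its solenoidal subspace, and $\Hd$ is
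the closure of $\Vd$ in $L^2(\Omega)^3$. We put
\[
\mathcal W=L^2(0,T;W^{1,2}(\Omega))\cap W^{1,2}(0,T;(W^{1,2}(\Omega))^*)
\subset\mathcal C([0,T];L^2(\Omega)),\qquad
Y_\delta=(W^{1,10+\delta}(\Omega))^* .
\]
The dual of $\mathcal C([0,T];W^{1,10+\delta}(\Omega))$ is denoted by
$\mathcal M(0,T;Y_\delta)$, and $\vf\cdot\vv$ stands for the functional
$u\mapsto\langle\vf,\vv u\rangle$. Measures are omitted from integrals.

From now on, a scalar balance $\partial_tU+\Div\mathbf J=g$ includes the no-flux boundary
condition. It means that
\[
\ddt\io Uu-\io\mathbf J\cdot\nabla u=\io gu\quad\text{in }\mathcal D'(0,T)
\qquad\text{for all }u\in W^{1,\infty}(\Omega).
\]

\subsection{Statement of the main theorem}

\begin{Theorem}\label{T}
Let $\Omega\subset\R^3$ be a bounded $\mathcal C^{1,1}$ domain, let $T,\gamma_*,s_*>0$, and
assume \textbf{(A1)}--\textbf{(A5)}. Let $\vf\in L^2(0,T;(\Vn)^*)$ and $\vv_0\in\Hd$. Let
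$\theta_0>0$ and $b_0\in K$ a.e., with
$\tilde e(\theta_0,b_0),\tilde\eta(\theta_0,b_0)\in L^1(\Omega)$. Then there are
$\vv,\theta,b,p,\vs$, with $\theta>0$ and $b\in K$ a.e.\ in $Q$, that have the following
properties. We write $e=\tilde e(\theta,b)$, $\eta=\tilde\eta(\theta,b)$,
$E=\frac12|\vv|^2+e$, and evaluate all material functions at $(\theta,b)$.

\smallskip\noindent\emph{(i)} For all $\delta>0$,
\begin{gather}
\vv\in L^2(0,T;\Vd)\cap\mathcal C_{\rm weak}([0,T];\Hd),\qquad
\partial_t\vv\in L^{\frac43}(0,T;(\Vn)^*),\label{R:v}\\
p\in L^{\frac53}(0,T;L^{\frac53}_0(\Omega))\cap L^{\frac43}(0,T;L^2_0(\Omega)),\qquad
\vs\in L^2(\Sigma)^3,\qquad b\in\mathcal W,\label{R:p}\\
e,\theta\in L^q(Q)\ \text{ for }1\le q<\tfrac53,\qquad
e,\theta\in L^q(0,T;W^{1,q}(\Omega))\ \text{ for }1\le q<\tfrac54,\label{R:e}\\
E,\eta\in L^\infty(0,T;L^1(\Omega)),\qquad \eta\in L^2(0,T;W^{1,2}(\Omega)),\qquad
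\partial_te,\ \partial_t\eta\in\mathcal M(0,T;Y_\delta),\label{R:eta}\\
E\in W^{1,1}(0,T;Y_\delta),\qquad
\partial_tE-\vf\cdot\vv\in L^{\frac{10+\delta}{9+\delta}}(0,T;Y_\delta),\label{R:E}\\
\int_Q\frac{|\nabla\theta|^2}{\theta^2}+\frac{|\nabla e|^2}{(1+e)^{1+\delta}}
+\frac{|\nabla\theta|^2}{(1+\theta)^{1+\delta}}\le C(\delta).\label{R:grad}
\end{gather}
If $\vf\in L^2(Q)^3+L^{\frac52}(0,T;(\Vn)^*)$, then also
$E\in W^{1,\frac{10+\delta}{9+\delta}}(0,T;Y_\delta)$.

\smallskip\noindent\emph{(ii)} The stick-slip relation in \eqref{bc} holds a.e.\ on $\Sigma$.
For a.e.\ $t\in(0,T)$,
\begin{gather}
\langle\partial_t\vv,\vz\rangle+\io(2\nu\D\vv-\vv\otimes\vv):\nabla\vz+\ib\vs\cdot\vz
=\langle\vf,\vz\rangle+\io p\Div\vz,\label{W:v}\\
\langle\partial_tb,u\rangle+\io(\alpha\nabla b-b\vv)\cdot\nabla u+\io hu=0,\label{W:b}\\
\langle\partial_tE,u\rangle+\io\big(2\nu(\D\vv)\vv-(E+p)\vv-\vj_e\big)\cdot\nabla u
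+\ib\vs\cdot\vv\,u=\langle\vf,\vv u\rangle,\label{W:E}
\end{gather}
for all $\vz\in\Vn$, all $u\in W^{1,2}(\Omega)$ in \eqref{W:b}, and all
$u\in W^{1,\infty}(\Omega)$ in \eqref{W:E}.

\smallskip\noindent\emph{(iii)} For every nonnegative $u\in W^{1,\infty}(\Omega)$, as measures
on $(0,T)$,
\begin{align}
\langle\partial_t\eta,u\rangle-\io(\eta\vv+\vj_\eta)\cdot\nabla u&\ge\io\zeta u,\label{W:eta}\\
\langle\partial_te,u\rangle-\io(e\vv+\vj_e)\cdot\nabla u&\ge\io2\nu|\D\vv|^2u .\label{W:e}
\end{align}
In particular, the absolutely continuous parts satisfy these inequalities for a.e.\ $t$.

\smallskip\noindent\emph{(iv)} As $t\to0_+$,
\begin{equation}\label{W:init}
\|\vv(t)-\vv_0\|_2+\|b(t)-b_0\|_2+\|e(t)-\tilde e(\theta_0,b_0)\|_1
+\|\theta(t)-\theta_0\|_1\to0 .
\end{equation}
\end{Theorem}

\begin{Remark}\label{Rem}
This is Theorem~3.1 of~\cite{BMPS}, as stated in the preprint of July 2020, with two
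corrections.

(a) The term $2\nu(\D\vv)\vv$ of \eqref{W:E} is missing from the identity displayed there.
This is a misprint. The term is present in the pointwise balance of total energy
in~\cite{BMPS}, and for a classical solution its omission would force
$\Div(\nu(\D\vv)\vv)=0$.

(b) It is asserted there that $\partial_tE\in L^{\frac{10+\delta}{9+\delta}}(0,T;Y_\delta)$ for
every $\vf\in L^2(0,T;(\Vn)^*)$. For such forces the power $\vf\cdot\vv$ is merely integrable
in time, and Proposition~\ref{P} shows that the assertion is false. Thus $\vf\cdot\vv$ has to
be subtracted in \eqref{R:E}. For a related system, Maringov\'a and
\v{Z}abensk\'y~\cite{MZ} likewise claim only integrability in time for these forces.
\end{Remark}

\begin{Proposition}\label{P}
Let $\nu\equiv\frac12$. There is $\vf\in L^2(0,T;(\Vn)^*)$ with the following property. If
\eqref{R:v}, \eqref{R:p} and \eqref{W:v} hold, and \eqref{W:E} holds for $u=1$, then
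$\partial_tE\notin L^q(0,T;Y_\delta)$ for all $q>1$ and $\delta>0$.
\end{Proposition}

\section{Road-map of the proof of Theorem~\ref{T}}\label{s4}

\subsection{The equation for the thermal energy}

This subsection only motivates the scheme. Multiplying \eqref{sys:b} by $\mu\psi_2'(b)$ and
subtracting it from \eqref{sys:e}, we find for $w=\tilde w(\theta,b)$ that
\[
\partial_tw+\Div\big(w\vv-\kappa\nabla\theta-\alpha\,\partial_b\tilde w\,\nabla b\big)
=2\nu|\D\vv|^2+\mu\big(\psi_2'(b)h+\alpha\psi_2''(b)|\nabla b|^2\big)\ge0 .
\]
Since $\nabla w=c\nabla\theta+\partial_b\tilde w\,\nabla b$, the diffusive flux
$\kappa\nabla\theta+\alpha\,\partial_b\tilde w\,\nabla b$ equals
$a\nabla w+m(w)\Gamma\nabla b$, where
\begin{equation}\label{aG}
m(s)=\min\{s_+,1\},\qquad a=\frac{\kappa}{c},\qquad
\Gamma=\frac{(\alpha-a)\,\partial_b\tilde w}{m(\tilde w)} .
\end{equation}
By \eqref{w1}, the functions $a$ and $\Gamma$ are continuous on $(0,\infty)\times K$, with
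$C^{-1}\le a\le C$ and $|\Gamma|\le C$.

\subsection{Delayed coefficients}

Fix $n\in\mathbb N$ and split $(0,T)$ into consecutive intervals $I_1,\dots,I_n$ of length
$T/n$. For a function $U^n$ of time, let $\overline U^n$ be equal on $I_j$, $j\ge2$, to the
mean value of $U^n$ over $I_{j-1}$. On $I_1$ we set
$(\bv^n,\overline\theta^n,\overline b^n)=(\mathbf 0,1,1)$. For a Banach space $X$ and
$1\le q\le\infty$, Jensen's inequality gives
$\|\overline U^n\|_{L^q(T/n,T;X)}\le\|U^n\|_{L^q(0,T;X)}$. For $q<\infty$ it follows that
\begin{equation}\label{lag}
U^n\to U\ \text{ in }L^q(0,T;X)\quad\Longrightarrow\quad
\overline U^n\to U\ \text{ in }L^q(0,T;X).
\end{equation}
Indeed, this is clear when $U^n=U$ is continuous in time, and such functions are dense. We
denote by $\nu^n,\alpha^n,a^n,\Gamma^n$ the values of $\nu,\alpha,a,\Gamma$ at
$(\overline\theta^n,\overline b^n)$.

\subsection{The approximate problem}

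Let $w_0=\tilde w(\theta_0,b_0)$ and $w_0^n=\max\{1/n,\min\{w_0,n\}\}$. By Lemma~\ref{L:w},
$w_0$ and $\ln w_0$ are integrable. Moreover $w_0^n\le1+w_0$, $|\ln w_0^n|\le|\ln w_0|$, and
$w_0^n\to w_0$ in $L^1(\Omega)$. We look for $(\vv^n,b^n,w^n)$ with initial value
$(\vv_0,b_0,w_0^n)$ and with $\theta^n=\tilde\theta(w^n,b^n)$ such that
\begin{subequations}\label{S}
\begin{align}
\langle\partial_t\vv^n+\mathcal F^n,\vz\rangle&=0\qquad\text{for all }\vz\in\Vd,\label{S:v}\\
\partial_tb^n+\Div(b^n\bv^n-\alpha^n\nabla b^n)&=-h^n,\label{S:b}\\
\partial_tw^n+\Div(w^n\bv^n-\vq^n)&=g^n-r^n .\label{S:w}
\end{align}
\end{subequations}
Here, for $\vz\in\Vn$,
\begin{align*}
\langle\mathcal F^n,\vz\rangle&=\io(2\nu^n\D\vv^n-\vv^n\otimes\bv^n):\nabla\vz
+\ib\vs^n\cdot\vz-\langle\vf,\vz\rangle,\\
\vs^n&=\gamma_*\vv^n+s_*\sgn\bv^n,\\
h^n&=|h(\overline\theta^n,\overline b^n)|\,\max\{-1,\min\{n(b^n-1),1\}\},\\
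\vq^n&=a^n\nabla w^n+m(w^n-\tfrac1n)\,\Gamma^n\chi^n\nabla b^n,\\
g^n&=2\nu^n|\D\vv^n|^2+\mu\big(\psi_2'(b^n)h^n+\alpha^n\psi_2''(b^n)|\nabla b^n|^2\big).
\end{align*}
Our conventions are $(\vv\otimes\bv):\nabla\vz=\vv\cdot(\bv\cdot\nabla)\vz$,
$\sgn\vz=\vz/|\vz|$ and $\sgn\mathbf 0=\mathbf 0$. The function $\chi^n$ is the indicator of
$\{|\nabla b^n|\le n\}$. Since $h^n$ has the sign of $b^n-1$, we have $g^n\ge0$. On $I_j$ we
put $r^n=(g^n-M_j)_+$, where $M_j$ is the least positive integer with
$\int_{I_j\times\Omega}r^n\le n^{-3}$. Thus
\begin{equation}\label{r}
0\le g^n-r^n\le g^n,\qquad g^n-r^n\le M_j\ \text{ on }I_j,\qquad \|r^n\|_{L^1(Q)}\le n^{-2}.
\end{equation}

\subsection{Auxiliary tools}

Besides the usual embedding, trace, Poincar\'e and Korn inequalities, we quote three classical
results. The first is Lions' theorem on linear parabolic equations, recalled in
Lemma~\ref{L:par}. The other two are the following.
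\begin{itemize}
\item \emph{Compactness} \cite[Corollary~4]{Si}. Let $X\subset B\subset Y$ be Banach spaces,
the first embedding being compact, and let $1\le q<\infty$. A sequence that is bounded in
$L^q(0,T;X)$ and has time derivatives bounded in $L^1(0,T;Y)$ is precompact in $L^q(0,T;B)$.
\item \emph{The Neumann problem} \cite[Chapter~2]{Gr}. For $1<q<\infty$ and
$\varphi\in L^q_0(\Omega)$ there is a unique $N\varphi\in W^{2,q}(\Omega)$ with zero mean such
that $\Delta N\varphi=\varphi$ and $\nabla N\varphi\cdot\bn=0$. It satisfies
$\|\nabla N\varphi\|_{1,q}\le C(q)\|\varphi\|_q$.
\end{itemize}
The next three lemmas are standard, and we include their short proofs.

\begin{Lemma}\label{L:par}
Let $V\subset H\subset V^*$ be a triple of separable Hilbert spaces and $I=(t_0,t_1)$. Let
$A:V\to V^*$ be linear and bounded, with $\langle AU,U\rangle\ge c_0\|U\|_V^2-c_1\|U\|_H^2$,
$c_0>0$. Let $G:I\times H\to V^*$ be measurable in $t$ and Lipschitz in $U$ uniformly in $t$,
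with $G(\cdot,0)\in L^2(I;V^*)$. For each initial value in $H$, the equation
$\partial_tU+AU=G(t,U)$ has a unique solution in
$L^2(I;V)\cap W^{1,2}(I;V^*)\subset\mathcal C(\overline I;H)$.
\end{Lemma}

\begin{proof}
If $G$ does not depend on $U$, this is Lions' theorem \cite[Chapter~3]{LM}. In general, for
$y\in\mathcal C(\overline I;H)$ let $\Lambda y$ be the solution with right-hand side
$G(t,y(t))$. The energy estimate gives
$\|(\Lambda y_1-\Lambda y_2)(t)\|_H^2\le c_2\int_{t_0}^t\|y_1-y_2\|_H^2$, so a power of
$\Lambda$ is a contraction.
\end{proof}

\begin{Lemma}\label{L:chain}
Let $U\in\mathcal W^k$ take values in a closed convex set on which $F$ is $\mathcal C^1$, with
Lipschitz partial derivatives $F_i$. Suppose that
$\partial_tU_i+\Div(U_i\vz-\vq_i)=g_i$, where $\vz\in L^\infty(0,T;\Vd)$ and
$\vq_i,g_i\in L^2(Q)$. Then
\[
\partial_tF(U)+\Div\Big(F(U)\vz-\sum_iF_i(U)\vq_i\Big)
=\sum_i\big(F_i(U)g_i-\vq_i\cdot\nabla(F_i(U))\big).
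\]
\end{Lemma}

\begin{proof}
Let $U^\varepsilon$ be a mollification of $U$ in time; it stays in the convex set. Locally in
time, $\partial_tU^\varepsilon\to\partial_tU$ strongly in $L^2((W^{1,2})^*)$, and
$F_i(U^\varepsilon)\wto F_i(U)$ weakly in $L^2(W^{1,2})$. Hence, for
$u\in W^{1,\infty}(\Omega)$,
\begin{equation}\label{chain}
\ddt\io F(U)u=\sum_i\langle\partial_tU_i,F_i(U)u\rangle .
\end{equation}
Now insert the equations, which admit test functions in $W^{1,2}(\Omega)$ because all fluxes
lie in $L^2(Q)$. The transport terms add up to
$-\io u\,\vz\cdot\nabla(F(U))=\io F(U)\vz\cdot\nabla u$.
\end{proof}

The function $t\mapsto\io F(U)u$ is continuous on $[0,T]$, so these identities can be
integrated between any two times. The same mollification proves
$\ddt\io\frac12|\vv|^2u=\langle\partial_t\vv,\vv u\rangle$ for
$\vv\in L^2(0,T;\Vn)\cap W^{1,2}(0,T;(\Vn)^*)$.

\begin{Lemma}\label{L:prod}
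Let $y_n\to y$ a.e.\ in $Q$, with $y$ finite, and let $Z_n\wto Z$ weakly in $L^1(Q)$.
\begin{itemize}
\item[\rm(a)] If $y_nZ_n$ is bounded in $L^q(Q)$, $1<q<\infty$, then $y_nZ_n\wto yZ$ weakly in
$L^q(Q)$.
\item[\rm(b)] If $y_n\ge0$, then $\int_Qy|Z|^2\le\liminf\int_Qy_n|Z_n|^2$.
\end{itemize}
\end{Lemma}

\begin{proof}
By Egorov's theorem, outside a set of arbitrarily small measure $y$ is bounded and $y_n\to y$
uniformly, so that $y_nZ_n\wto yZ$ in $L^1$ there. This identifies every weak limit point in
(a). For (b), apply (a) with $q=2$ to $\sqrt{y_n}Z_n$ along a subsequence that realises the
lower limit, if the latter is finite.
\end{proof}

\section{Proof of Theorem~\ref{T}}\label{s5}

\subsection{Solvability of the scheme; maximum and minimum principles}

Suppose that \eqref{S} has been solved up to the left endpoint of $I_j$, with $b^n\in K$ and
$w^n\ge1/n$. On $I_j$ the functions $\bv^n\in\Vd$, $\overline\theta^n>0$ and
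$\overline b^n\in K$ are then known and independent of time. As $\bv^n\in L^6(\Omega)^3$, the
transport forms, such as $\io U\bv^n\cdot\nabla u$, are bounded on $W^{1,2}\times W^{1,2}$.
They vanish for $u=U$. We apply Lemma~\ref{L:par} three times, starting from the values already
reached.

First, \eqref{S:v} is linear in $\vv^n$, because $s_*\sgn\bv^n$ is a given bounded boundary
force. The required lower bound follows from Korn's inequality
$\|\vz\|_{1,2}\le C(\|\D\vz\|_2+\|\vz\|_2)$.

Second, \eqref{S:b} is solvable since $h^n$ is Lipschitz in $b^n$. Take
$F(b)=\frac12(b-b_{\max})_+^2+\frac12(b_{\min}-b)_+^2$ in Lemma~\ref{L:chain}. This function is
convex and $F'(b^n)h^n\ge0$. Hence $\io F(b^n)$ does not increase, and $b^n\in K$.

Third, $g^n$ is now known and integrable on $I_j\times\Omega$, so $M_j$ is defined. In
\eqref{S:w} the source and the field $\Gamma^n\chi^n\nabla b^n$ are bounded, and $m$ is
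Lipschitz. The cross flux is therefore a Lipschitz map from $L^2(\Omega)$ to
$(W^{1,2}(\Omega))^*$, and \eqref{S:w} is solvable. Take $F(w)=\frac12(\frac1n-w)_+^2$. The
cross flux vanishes on $\{w^n<1/n\}$ and the source is nonnegative, so $\io F(w^n)$ does not
increase. Thus $w^n\ge1/n$, and $\theta^n$ is defined on $I_j$.

After $n$ steps we have a solution on $(0,T)$, with $b^n,w^n\in\mathcal W$ and
\begin{equation}\label{minmax}
b^n\in K,\qquad w^n\ge1/n,\qquad \theta^n\ge1/(Cn).
\end{equation}
We put $e^n=\tilde e(\theta^n,b^n)=w^n+\mu\psi_2(b^n)$, $\eta^n=S(w^n,b^n)$ and
$E^n=\frac12|\vv^n|^2+e^n$.

\subsection{A priori estimates}

All bounds in this subsection are uniform in $n$.

\subsubsection*{Velocity, strain and pressure}

Test \eqref{S:v} with $\vv^n$ and \eqref{S:b} with $b^n$. The friction threshold and the force
contribute at most $(C+\|\vf\|_{(\Vn)^*})\|\vv^n\|_{1,2}$, and $|h^n|\le C_2$. The inequalities
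of Korn and Gronwall give
\begin{equation}\label{E1}
\sup_t\|\vv^n\|_2^2+\int_0^T\big(\|\vv^n\|_{1,2}^2+\|b^n\|_{1,2}^2\big)\le C,
\qquad\text{and so}\qquad \|g^n\|_{L^1(Q)}\le C .
\end{equation}
By interpolation and the trace inequality
$\|\vz\|^2_{L^2(\partial\Omega)}\le C\|\vz\|_2\|\vz\|_{1,2}$,
\begin{equation}\label{E2}
\vv^n\text{ and }\bv^n\text{ are bounded in }\
L^{\frac{10}3}(Q)\cap L^{\frac83}(0,T;L^4(\Omega))\cap L^4(0,T;L^2(\partial\Omega)).
\end{equation}
Consequently $\vs^n$ is bounded in $L^2(\Sigma)$, $b^n$ is bounded in $\mathcal W$ by
\eqref{S:b}, and $\vv^n\otimes\bv^n$ is bounded in
$L^{\frac53}(Q)\cap L^{\frac43}(0,T;L^2(\Omega))$.

Define $p^n(t)\in L^2_0(\Omega)$ by
$\io p^n\varphi=\langle\mathcal F^n,\nabla N\varphi\rangle$ for $\varphi\in L^2_0(\Omega)$. If
$\vz\in\Vn$, then $\vz-\nabla N\Div\vz\in\Vd$, while $\vv^n$ is orthogonal to gradients. Hence
\eqref{S:v} extends to
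\begin{equation}\label{S:p}
\langle\partial_t\vv^n+\mathcal F^n,\vz\rangle=\io p^n\Div\vz
\qquad\text{for all }\vz\in\Vn .
\end{equation}
The estimates for $N$ with exponents $2$ and $\frac52$ yield, by duality,
\[
\|p^n\|_q\le C\big(1+\|\vv^n\|_{1,2}+\|\vf\|_{(\Vn)^*}+\|\vv^n\otimes\bv^n\|_q\big)
\qquad\text{for }q\in\{2,\tfrac53\}.
\]
So $p^n$ is bounded in the spaces of \eqref{R:p}, and $\partial_t\vv^n$ is bounded in
$L^{\frac43}(0,T;(\Vn)^*)$. For each fixed $n$ we have
$\bv^n\in L^\infty(0,T;L^6(\Omega))$, and therefore $\partial_t\vv^n\in L^2(0,T;(\Vn)^*)$.

\subsubsection*{Thermal quantities}

For $\delta\in(0,1)$ let $\Phi(s)=3s-\ln s-(1+s)^{1-\delta}$. For $s>0$,
\begin{gather*}
s+|\ln s|-1\le\Phi(s)\le3s+|\ln s|,\qquad \Phi'(s)\le3,\\
\Phi''(s)=\frac1{s^2}+\frac{\delta(1-\delta)}{(1+s)^{1+\delta}},\qquad
m(s)^2\Phi''(s)\le2 .
\end{gather*}
Young's inequality gives
$\vq^n\cdot\nabla w^n\ge C^{-1}|\nabla w^n|^2-Cm(w^n)^2|\nabla b^n|^2$. Lemma~\ref{L:chain},
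applied to \eqref{S:w} with $F=\Phi$ on $[1/n,\infty)$, therefore shows that
\[
\ddt\io\Phi(w^n)+C^{-1}\io\Phi''(w^n)|\nabla w^n|^2\le C\io|\nabla b^n|^2+3\io g^n .
\]
By \eqref{E1} and the bounds on $w_0^n$,
\begin{equation}\label{E3}
\sup_t\io\big(w^n+|\ln w^n|\big)
+\int_Q\Big(\frac{|\nabla w^n|^2}{(w^n)^2}+\frac{|\nabla w^n|^2}{(1+w^n)^{1+\delta}}\Big)
\le C(\delta).
\end{equation}

In particular, $(1+w^n)^{(1-\delta)/2}$ is bounded in
$L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;W^{1,2}(\Omega))\subset L^{\frac{10}3}(Q)$. Since
$\delta$ is arbitrary, $w^n$ is bounded in $L^q(Q)$ for $q<\frac53$. For $q<\frac54$ we have
$q/(2-q)<\frac53$, and Young's inequality
\[
|\nabla w^n|^q\le\frac{|\nabla w^n|^2}{(1+w^n)^{1+\delta}}+(1+w^n)^{\frac{(1+\delta)q}{2-q}},
\]
with $\delta$ small, bounds $\nabla w^n$ in $L^q(Q)$. By Lemma~\ref{L:w}, $\theta^n$ is
comparable to $w^n$, $1+e^n$ is comparable to $1+w^n$, $|\eta^n|\le C(1+|\ln w^n|)$, and
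\begin{gather*}
|\nabla\theta^n|\le C\big(|\nabla w^n|+m(w^n)|\nabla b^n|\big),\qquad
|\nabla e^n|\le|\nabla w^n|+C|\nabla b^n|,\\
|\nabla\eta^n|\le C\big(|\nabla\theta^n|/\theta^n+|\nabla b^n|\big).
\end{gather*}
It follows that $\theta^n$ and $e^n$ are bounded in the spaces of \eqref{R:e} and satisfy
\eqref{R:grad}. Also, $E^n$ and $\eta^n$ are bounded in $L^\infty(0,T;L^1(\Omega))$, and
$\eta^n$ is bounded in $L^2(0,T;W^{1,2}(\Omega))$ by Poincar\'e's inequality.

Finally, $\frac35+\frac3{10}=\frac9{10}$, so the flux in \eqref{S:w} is bounded in $L^q(Q)$
for $q<\frac{10}9$. Hence $\partial_tw^n$ is bounded in $L^1(0,T;Y_\delta)$ for each
$\delta>0$.

\subsection{The limit $n\to\infty$}

\subsubsection*{Compactness}

We pass to subsequences without changing notation. By the compactness theorem and the trace
inequality,
\begin{equation}\label{conv}
\vv^n\to\vv\ \text{ in }L^2(Q)\text{ and in }L^2(\Sigma),\qquad
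b^n\to b\ \text{ in }L^2(Q),\qquad w^n\to w\ \text{ in }L^1(Q),
\end{equation}
and we may assume convergence a.e. Then $b\in K$. Fatou's lemma and \eqref{E3} give
$\ln w\in L^1(Q)$, so $w>0$ a.e. Since $\tilde\theta$ is Lipschitz,
\[
\theta^n\to\theta:=\tilde\theta(w,b)>0\qquad\text{in }L^1(Q)\text{ and a.e.}
\]
Thus $e^n,\eta^n,E^n$ converge a.e.\ to the functions $e,\eta,E$ of the theorem. All sequences
converge weakly in the reflexive spaces in which they are bounded; this defines $p$ and $\vs$.
Weak continuity of $\vv$ follows from its bound in $L^\infty(0,T;\Hd)$ and the bound on
$\partial_t\vv$. The values $\vv(0)=\vv_0$ and $b(0)=b_0$ are preserved, because the time
derivatives converge weakly. With Fatou's lemma and Lemma~\ref{L:prod}(b) we obtain
\eqref{R:v}--\eqref{R:eta} and \eqref{R:grad}, except for the claims on $\partial_te$ and
$\partial_t\eta$, which are proved below.

By \eqref{lag}, $\bv^n\to\vv$ in $L^2(Q)$ and in $L^2(\Sigma)$, and
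$(\overline\theta^n,\overline b^n)\to(\theta,b)$ in $L^1(Q)$; again we may assume convergence
a.e. So $\nu^n,\alpha^n,a^n,\Gamma^n$ converge a.e.\ and boundedly to the values of
$\nu,\alpha,a,\Gamma$ at $(\theta,b)$. Likewise $h^n\to h(\theta,b)$. Where $b\ne1$ this holds
because $h=|h|\sgn(b-1)$, and where $b=1$ because $h(\theta,1)=0$.

\subsubsection*{The momentum equation and the equation for $b$}

We can now let $n\to\infty$ in \eqref{S:p} and \eqref{S:b}, which gives \eqref{W:v} and
\eqref{W:b}. Moreover $\vs=\gamma_*\vv+s_*\boldsymbol\xi$, where $\boldsymbol\xi$ is the weak
limit of $\sgn\bv^n$. We have $|\boldsymbol\xi|\le1$, and $\boldsymbol\xi=\vv/|\vv|$ on
$\{\vv\ne\mathbf 0\}$ by pointwise convergence. Hence $|\vs|\le s_*$ where $\vv=\mathbf 0$, and
elsewhere $\vs$ is a positive multiple of $\vv$ of length $\gamma_*|\vv|+s_*$. This is the
stick-slip relation in \eqref{bc}.

The difference $y^n=b^n-b\in\mathcal W$ vanishes at $t=0$ and solves
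\[
\partial_ty^n-\Div(\alpha^n\nabla y^n+\mathbf G^n)=h-h^n,\qquad
\mathbf G^n=(\alpha^n-\alpha)\nabla b+b\vv-b^n\bv^n .
\]
Both $\mathbf G^n$ and $h-h^n$ tend to zero in $L^2(Q)$. Testing with $y^n$, we conclude that
\begin{equation}\label{strongb}
\nabla b^n\to\nabla b\qquad\text{in }L^2(Q)\text{ and, for a subsequence, a.e.}
\end{equation}

\subsubsection*{The balance laws for the approximations}

Let $\kappa^n=a^nc(\theta^n,b^n)$. These functions are positive and uniformly bounded, and they
converge a.e.\ to $\kappa(\theta,b)$. In the following formulae the derivatives of $\tilde w$
and $\phi$ are evaluated at $(\theta^n,b^n)$. Substituting
$\nabla w^n=c\nabla\theta^n+\partial_b\tilde w\,\nabla b^n$ in the definition of $\vq^n$, we
get
\begin{equation}\label{q}
\vq^n=\kappa^n\nabla\theta^n+\alpha^n\partial_b\tilde w\,\nabla b^n+\vd^n,\qquad
\vd^n=m(w^n)\,\omega^n\nabla b^n,
\end{equation}
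where
\[
\omega^n=(a^n-\alpha^n)\frac{\partial_b\tilde w}{m(w^n)}
+\frac{m(w^n-\frac1n)}{m(w^n)}\,\Gamma^n\chi^n .
\]
By \eqref{w1}, $\omega^n$ is uniformly bounded. Since $w>0$ and $\chi^n\to1$ a.e., the
definition \eqref{aG} of $\Gamma$ shows that $\omega^n\to0$ a.e. Then \eqref{strongb} implies
$\omega^n\nabla b^n\to0$ in $L^2(Q)$. Recall that $m(w^n)\le\min\{1,C\theta^n\}$, and that
$\|r^n/\theta^n\|_{L^1(Q)}\le C/n$ by \eqref{r} and \eqref{minmax}. As
$\nabla\theta^n/\theta^n$ is bounded in $L^2(Q)$, we obtain
\begin{equation}\label{errors}
\vd^n,\ \frac{\vd^n}{\theta^n}\to\mathbf 0\ \text{ in }L^2(Q),\qquad
r^n\to0,\quad
R^n:=\frac{\vd^n\cdot\nabla\theta^n}{(\theta^n)^2}-\frac{r^n}{\theta^n}\to0\ \text{ in }L^1(Q).
\end{equation}

Let $\vj_e^n,\vj_\eta^n,\zeta^n$ be the expressions \eqref{fluxes} for
$(\vv^n,\theta^n,b^n)$, with $\nu^n,\kappa^n,\alpha^n,h^n$ in place of $\nu,\kappa,\alpha,h$.
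We apply Lemma~\ref{L:chain} to $U=(w^n,b^n)$ on $[1/n,\infty)\times K$. The choice
$F=w+\mu\psi_2(b)$ gives
\begin{equation}\label{N:e}
\partial_te^n+\Div(e^n\bv^n+\vj_e^n-\vd^n)=2\nu^n|\D\vv^n|^2-r^n .
\end{equation}
The choice $F=S$ gives, with $\lambda^n=\lambda(\theta^n,b^n)$,
\[
\partial_t\eta^n+\Div\Big(\eta^n\bv^n-\frac{\vq^n}{\theta^n}+\lambda^n\alpha^n\nabla b^n\Big)
=\frac{g^n-r^n}{\theta^n}+\lambda^nh^n+\frac{\vq^n\cdot\nabla\theta^n}{(\theta^n)^2}
+\alpha^n\nabla b^n\cdot\nabla\lambda^n .
\]
Insert \eqref{q}, and expand $\nabla\lambda^n$ by \eqref{gibbs}. The two terms
$\pm\alpha^n\partial_b\tilde w\,\nabla b^n\cdot\nabla\theta^n/(\theta^n)^2$ cancel. Using
$\partial_b\phi-\partial_b\tilde w=\theta\,\partial_\theta\partial_b\psi$ in the flux and
$\phi+\mu\psi_2=\psi$ in the source, we arrive at
\begin{equation}\label{N:eta}
\partial_t\eta^n+\Div\big(\eta^n\bv^n+\vj_\eta^n-\vd^n/\theta^n\big)=\zeta^n+R^n .
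\end{equation}
Lastly, take $\vz=\vv^nu$ in \eqref{S:p}, with $u\in W^{1,\infty}(\Omega)$. The convective term
becomes $-\io\frac12|\vv^n|^2\,\bv^n\cdot\nabla u$. Adding \eqref{N:e} cancels the dissipation
and leaves
\begin{equation}\label{N:E}
\begin{aligned}
\ddt\io E^nu&+\io\big(2\nu^n(\D\vv^n)\vv^n-E^n\bv^n-p^n\vv^n-\vj_e^n+\vd^n\big)\cdot\nabla u\\
&+\ib\vs^n\cdot\vv^nu=\langle\vf,\vv^nu\rangle-\io r^nu .
\end{aligned}
\end{equation}

\subsubsection*{Passing to the limit in the balance laws}

The estimates above give the following uniform bounds:
\begin{gather*}
e^n\bv^n,\ E^n\bv^n,\ p^n\vv^n\ \text{ in }L^q(Q)\text{ for }q<\tfrac{10}9,\qquad
\vj_e^n\ \text{ in }L^q(Q)\text{ for }q<\tfrac54,\\
\nu^n(\D\vv^n)\vv^n,\ \eta^n\bv^n\ \text{ in }L^{\frac54}(Q),\qquad
\vj_\eta^n\ \text{ in }L^2(Q).
\end{gather*}
Each term in these fluxes is the product of an a.e.\ convergent sequence and one of the weakly
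convergent sequences $1$, $p^n$, $\D\vv^n$, $\nabla\theta^n$, $\nabla b^n$. By
Lemma~\ref{L:prod}(a), the fluxes converge weakly to the corresponding expressions in the limit
functions. So do the densities $e^n,\eta^n,E^n$.

In \eqref{N:E} the boundary term converges by \eqref{conv}, and the force term converges
because $\vv^nu\wto\vv u$ in $L^2(0,T;\Vn)$. With \eqref{errors} we obtain \eqref{W:E} in
$\mathcal D'(0,T)$. Its flux lies in $L^q(Q)$ for all $q<\frac{10}9$, and
$\vs\cdot\vv\in L^{\frac43}(0,T;L^1(\partial\Omega))$ by \eqref{E2}. Furthermore,
\[
\|\vf\cdot\vv\|_{Y_\delta}\le C\|\vf\|_{(\Vn)^*}\|\vv\|_{1,2}\in L^1(0,T).
\]
This proves \eqref{R:E}, and \eqref{W:E} holds for a.e.\ $t$ and all $u$ by separability of
$W^{1,10+\delta}(\Omega)$. The power $\vf\cdot\vv$ belongs to $L^{\frac{10}9}(0,T;Y_\delta)$ if
$\vf\in L^{\frac52}(0,T;(\Vn)^*)$, and to $L^2(0,T;L^1(\Omega))$ if $\vf\in L^2(Q)^3$. The last
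assertion of (i) follows.

All four terms of $\zeta^n$ are nonnegative. Integrating \eqref{N:eta} over $Q$ gives
\[
\|\zeta^n\|_{L^1(Q)}\le2\sup_t\|\eta^n\|_1+\|R^n\|_{L^1(Q)}\le C .
\]
By \eqref{N:e} and \eqref{N:eta}, $\partial_te^n$ and $\partial_t\eta^n$ are therefore bounded
in $L^1(0,T;Y_\delta)$, and their limits lie in $\mathcal M(0,T;Y_\delta)$. Now test these two
equations with $\varphi(t)u(x)$, where $0\le\varphi\in\mathcal C_c^\infty(0,T)$ and $u\ge0$.
The left-hand sides converge, and the errors vanish by \eqref{errors}. On the right-hand sides,
apply Lemma~\ref{L:prod}(b) to the terms that are quadratic in the gradients, and Fatou's lemma
to $h^n\partial_b\psi/\theta^n$. This yields \eqref{W:eta} and \eqref{W:e}.

\subsection{Attainment of the initial data}

Since $b\in\mathcal W$, we have $b(t)\to b_0$ in $L^2(\Omega)$. We also know that
$\vv(t)\wto\vv_0$. By \eqref{conv} there is, after passing to a subsequence, a set
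$\mathcal T\subset(0,T)$ of full measure on which
$(\vv^n,b^n,w^n)(t)\to(\vv,b,w)(t)$ in $L^2\times L^2\times L^1$. For the moment, $t$ tends to
$0$ within $\mathcal T$. Let $E_0=\frac12|\vv_0|^2+\tilde e(\theta_0,b_0)$. Integrating
\eqref{N:E} with $u=1$ and letting $n\to\infty$, we find that
\begin{equation}\label{I1}
\io(E(t)-E_0)=\int_0^t\Big(\langle\vf,\vv\rangle-\ib\vs\cdot\vv\Big)\to0 .
\end{equation}

Next we show that $w$ cannot fall below $w_0$ instantaneously. For $y\in W^{1,\infty}(\Omega)$,
the function $U=y-w^n$ solves
\[
\partial_tU+\Div(U\bv^n+\vq^n)=\bv^n\cdot\nabla y-(g^n-r^n).
\]
We have $U_+\le\|y\|_\infty$ and $g^n-r^n\ge0$. Since $\nabla w^n=\nabla y-\nabla U$, Young's
inequality gives $\vq^n\cdot\nabla U\le C(|\nabla y|^2+|\nabla b^n|^2)$. Lemma~\ref{L:chain}
with $F=\frac12U_+^2$ thus yields
\[
\|(y-w^n(t))_+\|_2^2\le\|(y-w_0^n)_+\|_2^2+C(y)\,t+C\int_0^t\|\nabla b^n\|_2^2 .
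\]
Let $n\to\infty$, using \eqref{strongb}, and then $t\to0$. Because
$(w_0-w)_+\le|w_0-y|+(y-w)_+$, it follows that
\[
\limsup_{t\to0}\|(w_0-w(t))_+\|_1\le\|w_0-y\|_1+|\Omega|^{\frac12}\|(y-w_0)_+\|_2 .
\]
If $y\to\min\{w_0,L\}$ in $L^2(\Omega)$, the right-hand side tends to $\|(w_0-L)_+\|_1$.
Letting $L\to\infty$, we conclude that
\begin{equation}\label{I2}
\|(w_0-w(t))_+\|_1\to0 .
\end{equation}

Now consider the identity
\begin{align*}
\tfrac12\|\vv(t)-\vv_0\|_2^2+\|w(t)-w_0\|_1
={}&\io(E(t)-E_0)+2\|(w_0-w(t))_+\|_1\\
&-\io\vv_0\cdot(\vv(t)-\vv_0)-\mu\io\big(\psi_2(b(t))-\psi_2(b_0)\big).
\end{align*}
Every term on the right tends to zero, the first two by \eqref{I1} and \eqref{I2}. The
convergence $\vv(t)\to\vv_0$ extends from $\mathcal T$ to all $t$, by weak continuity of $\vv$
and lower semicontinuity of the norm. On the null set $(0,T)\setminus\mathcal T$ we choose the
representative $w(t)=w_0$. As $e=w+\mu\psi_2(b)$ and $\theta=\tilde\theta(w,b)$ are Lipschitz
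functions of $(w,b)$, we obtain \eqref{W:init}. Theorem~\ref{T} is proved.\qed

\section{Proof of Proposition~\ref{P}}\label{s6}

Take a smooth, compactly supported, solenoidal field $\vz$ with $\|\D\vz\|_{L^2(\R^3)}=1$, and
a point $x_0\in\Omega$. For small $\rho>0$, the field $\rho^{-1/2}\vz((x-x_0)/\rho)$ is
supported in $\Omega$ and has the same normalisation. Its $L^2$ norm is $C\rho$, and the
$L^{\frac32}$ norm of its gradient is $C\rho^{1/2}$. We can therefore choose fields $\vz_k$ of
this form with
\[
\|\D\vz_k\|_2=1,\qquad \|\vz_k\|_2+\|\nabla\vz_k\|_{\frac32}\le2^{-k}.
\]
For $k\ge1$ let $J_k=(2^{-k}T,2^{1-k}T)$ and $\beta_k=k^{-1}|J_k|^{-1/2}$, and define
\[
\langle\vf(t),\mathbf y\rangle=\beta_k\io\D\vz_k:\D\mathbf y
\qquad\text{for }t\in J_k,\ \mathbf y\in\Vn .
\]
Then $\vf\in L^2(0,T;(\Vn)^*)$, because $\sum\beta_k^2|J_k|=\sum k^{-2}<\infty$.

Suppose that $\vv,p,\vs,E$ are as in the proposition; constants may now depend on them. Test
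\eqref{W:v} with $\vz_k$ and integrate over $J_k$. The pressure and boundary terms vanish. The
time derivative and the convective term contribute at most $C2^{-k}$, since
$\vv\in L^\infty(0,T;L^2(\Omega))$ and $\vv\otimes\vv\in L^1(0,T;L^3(\Omega))$. As $2\nu=1$,
\[
\int_{J_k}\langle\vf,\vv\rangle=\beta_k\int_{J_k}\io\D\vv:\D\vz_k
\ge\beta_k\big(\beta_k|J_k|-C2^{-k}\big)\ge k^{-2}-C2^{-k/2}.
\]
On the other hand, \eqref{W:E} with $u=1$ reads
$\langle\vf,\vv\rangle=\langle\partial_tE,1\rangle+\ib\vs\cdot\vv$, and the last term is in
$L^{\frac43}(0,T)$ by the trace inequality. If $\partial_tE\in L^q(0,T;Y_\delta)$ for some
$q>1$, then $\langle\vf,\vv\rangle\in L^{q_1}(0,T)$ with $q_1=\min\{q,\frac43\}$. H\"older's
inequality gives $\int_{J_k}\langle\vf,\vv\rangle\le C2^{-k(1-1/q_1)}$, which contradicts the
lower bound for large $k$.\qed

\section{Conclusions}

Written for the thermal energy, the heat equation of this model has a nonnegative source and a
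cross flux that vanishes at zero temperature. The rest of the proof follows from that
structure. The minimum principle holds for the original free energy, the equations can be
solved in turn once their coefficients are delayed, and all balance laws are available before
the limit is taken. The only gradient that has to converge strongly is $\nabla b$. In
particular, we needed neither strong convergence of the velocity gradient nor Minty's method on
the boundary. The argument does rely on the two-sided bound for the scalar $b$, so it does not
apply as it stands to tensorial strains.

\begin{thebibliography}{99}

\bibitem{BBM} M.~Bathory, M.~Bul\'{\i}\v{c}ek, J.~M\'alek, \emph{Coupling the
Navier--Stokes--Fourier equations with the Johnson--Segalman stress-diffusive viscoelastic
model: global-in-time and large-data analysis}, Math. Models Methods Appl. Sci. \textbf{34}
(2024), 417--476.

\bibitem{BG} L.~Boccardo, T.~Gallou\"et, \emph{Non-linear elliptic and parabolic equations
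involving measure data}, J. Funct. Anal. \textbf{87} (1989), 149--169.

\bibitem{BFM} M.~Bul\'{\i}\v{c}ek, E.~Feireisl, J.~M\'alek, \emph{A Navier--Stokes--Fourier
system for incompressible fluids with temperature dependent material coefficients}, Nonlinear
Anal. Real World Appl. \textbf{10} (2009), 992--1015.

\bibitem{BLW} M.~Bul\'{\i}\v{c}ek, T.~Los, J.~Wo\'znicki, \emph{On three-dimensional flows of
thermo-viscoelastic fluids of Giesekus type}, arXiv:2604.27978 (2026).

\bibitem{BMPS} M.~Bul\'{\i}\v{c}ek, J.~M\'alek, V.~Pr\r{u}\v{s}a, E.~S\"uli, \emph{On
incompressible heat-conducting viscoelastic rate-type fluids with stress-diffusion and purely
spherical elastic response}, SIAM J. Math. Anal. \textbf{53} (2021), 3985--4030. Our comparisons
refer to the preprint arXiv:2007.05749 of July 2020.

\bibitem{BMR} M.~Bul\'{\i}\v{c}ek, J.~M\'alek, K.~R.~Rajagopal, \emph{Navier's slip and
evolutionary Navier--Stokes-like systems with pressure and shear-rate dependent viscosity},
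Indiana Univ. Math. J. \textbf{56} (2007), 51--85.

\bibitem{BW} M.~Bul\'{\i}\v{c}ek, J.~Wo\'znicki, \emph{On various models describing behaviour
of thermoviscoelastic rate-type fluids}, arXiv:2502.03735 (2025).

\bibitem{CKN} L.~Caffarelli, R.~Kohn, L.~Nirenberg, \emph{Partial regularity of suitable weak
solutions of the Navier--Stokes equations}, Comm. Pure Appl. Math. \textbf{35} (1982), 771--831.

\bibitem{FM} E.~Feireisl, J.~M\'alek, \emph{On the Navier--Stokes equations with
temperature-dependent transport coefficients}, Differ. Equ. Nonlinear Mech. (2006), Art.\ ID
90616.

\bibitem{Gr} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem{LM} J.-L.~Lions, E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and
Applications}, Vol.~I, Springer, Berlin, 1972.

\bibitem{MPSS} J.~M\'alek, V.~Pr\r{u}\v{s}a, T.~Sk\v{r}ivan, E.~S\"uli, \emph{Thermodynamics of
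viscoelastic rate-type fluids with stress diffusion}, Phys. Fluids \textbf{30} (2018), 023101.

\bibitem{MZ} E.~Maringov\'a, J.~\v{Z}abensk\'y, \emph{On a Navier--Stokes--Fourier-like system
capturing transitions between viscous and inviscid fluid regimes and between no-slip and
perfect-slip boundary conditions}, arXiv:1705.00437 (2017).

\bibitem{MR} A.~Mielke, T.~Roub\'{\i}\v{c}ek, \emph{Thermoviscoelasticity in Kelvin--Voigt
rheology at large strains}, Arch. Ration. Mech. Anal. \textbf{238} (2020), 1--45.

\bibitem{Si} J.~Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl.
\textbf{146} (1987), 65--96.

\end{thebibliography}

\end{document}
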